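\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\trop{\mathbb{T}}
\newcommand\mat[1]{\mathcal{M}_{#1}(\trop)}
\newcommand\ut[1]{\mathcal{UT}_{#1}(\trop)}
\newcommand\pl{\mathcal{P}}
\newcommand\e{\mathbf{e}}
\newcommand\one{\mathbf{1}}
\newcommand\lo{\mathrm{lo}}
\newcommand\hi{\mathrm{hi}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Tropical dimension of plactic monoids]{Newton polytopes and the least dimension of a tropical representation of the plactic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

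\begin{abstract}
Johnson and Kambites embedded the plactic monoid of rank $n$ in the monoid of $2^n\times 2^n$ tropical matrices. We determine the least dimension of such an embedding to within three: it lies between $2^{n-1}$ and $2^{n-1}+3$. The lower bound holds for arbitrary tropical matrices, and the upper bound uses only upper triangular integer ones. We also show that the plactic monoid of rank $n$ embeds in a finite direct power of the $d\times d$ tropical matrices exactly when $d\geq\binom{n}{\lfloor n/2\rfloor}$. The lower bounds use an idea of Johnson and Tran, who converted equalities between tropical matrix products into equalities between Newton polytopes. Applied to a suitable family of plactic relations, this forces every hypersimplex to occur as a Minkowski summand of a polytope spanned by weights of the representation.
\end{abstract}
\maketitle

\section{Introduction}
Let $\trop$ denote $\R\cup\{-\infty\}$ with maximum as its addition and ordinary addition as its multiplication. Write $\mat{d}$ for the multiplicative monoid of $d\times d$ matrices over $\trop$, and $\ut{d}$ for the upper triangular ones. The \emph{plactic monoid} $\pl_n$ is generated by $a_1,\dots,a_n$ subject to the Knuth relations
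\[
a_ja_ka_i=a_ja_ia_k\quad(i<j\leq k),\qquad a_ka_ia_j=a_ia_ka_j\quad(i\leq j<k).
\]
Its elements correspond to semistandard Young tableaux with entries at most $n$ \cite{Knuth}. A \emph{tropical representation of dimension $d$} is a semigroup morphism $\pl_n\to\mat{d}$, and it is \emph{faithful} if it is injective.

Izhakian \cite{Izh} and Cain, Klein, Kubat, Malheiro and Okni\'nski \cite{CKKMO} embedded $\pl_3$ in $\ut{3}\times\ut{3}$. Their construction has analogues of dimension linear in $n$, but these are not faithful for $n\geq4$, and Izhakian asked whether faithful representations exist in higher rank \cite[Problem 8.1]{Izh}. Johnson and Kambites \cite{JK} found one for every $n$. It has dimension $2^n$, with a diagonal block of size $\binom nk$ for each $k$; the two blocks of size one are redundant. Their theorem leaves open how large a faithful representation must be, and in particular whether polynomial dimension is enough.

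The earlier lower bounds known to us come from semigroup identities. Every identity of $\pl_n$ holds in $\ut{n}$ \cite{JK}, and the monoids $\ut{d}$ generate distinct varieties \cite{Aird}, so a faithful triangular representation has dimension at least $n$. Identities can never give more than a quadratic bound, because $\pl_n$ satisfies every identity of $\ut{\lfloor n^2/4\rfloor+1}$ \cite{JK}. We show that exponential dimension is necessary, and that the correct value is about half the dimension used in \cite{JK}.

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{itemize}
\item[(i)] Every faithful tropical representation of $\pl_n$ has dimension at least $2^{n-1}$.
\item[(ii)] There is a faithful representation of $\pl_n$ of dimension $2^{n-1}+3$, by upper triangular matrices with entries in $\Z\cup\{-\infty\}$.
\end{itemize}
\end{theorem}

If one measures the largest diagonal block rather than the total dimension, then the representation of Johnson and Kambites is exactly optimal.

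\begin{theorem}\label{thm:blocks}
Let $n\geq2$. Then $\pl_n$ embeds in a finite direct power of $\mat{d}$ if and only if $d\geq\binom{n}{\lfloor n/2\rfloor}$.
\end{theorem}

Our method comes from the work of Johnson and Tran \cite{JT} on the identities of $\ut{d}$. Building on \cite{DJK}, they describe a product of matrices by tropical polynomials with trivial coefficients, so that an equality of products becomes an equality of Newton polytopes. In their setting the diagonal entries of the matrices are the variables, and the letter counts of factors of a word are the exponents. We exchange these roles. The matrices are fixed and the words vary, so the Newton polytopes are spanned by at most $d$ vectors attached to the representation, which we call its weights. Relations of $\pl_n$ then constrain the shape of these polytopes.

The \emph{hypersimplex} $\Delta_{k,N}$ is the convex hull of the vectors in $\{0,1\}^N$ with exactly $k$ ones. Say that a polytope in $\R^N$ has \emph{type $k$} if it equals $Q+\lambda\Delta_{k,N}$ for some polytope $Q$ and some $\lambda>0$. A polytope may have several types.

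\begin{theorem}[Summand Theorem]\label{thm:summand}
Let $n\geq2$. To each representation $\rho\colon\pl_n\to\mat{d}$ one can attach a set $Z(\rho)\subset\R^n$ of at most $d$ points, with the following property. If finitely many representations of dimension $d$ together separate the elements of $\pl_n$, and $1\leq k\leq n-1$, then for one of them, $\rho$ say, there is a polytope of type $k$ with all its vertices in $Z(\rho)$.
\end{theorem}

Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:exchange} we prove a family of plactic relations involving the $k$th largest of $n-1$ numbers. Section \ref{sec:weights} turns these into equalities of Newton polytopes and proves the Summand Theorem. In Section \ref{sec:count} we bound the number of vertices that polytopes of different types can share, which gives the lower bounds. The construction for Theorem \ref{thm:main}(ii) is in Section \ref{sec:construction}, and Section \ref{sec:summary} records what remains open.

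\subsection*{Notations}
We put $[n]=\{1,\dots,n\}$. The unit vectors are $\e_i$, the all-ones vector is $\one$, and $\one_S$ is the indicator vector of a set $S$. A word $w$ has length $|w|$, contains $|w|_i$ copies of $a_i$, and has \emph{content} $c(w)=(|w|_1,\dots,|w|_n)$. Deleting all letters $a_i$ with $i>m$ gives the word $w|_m$. We write $u\equiv v$ if two words are equal in $\pl_n$. The $k$th largest coordinate of a vector $\xi$ is $\xi_{(k)}$. Polytopes are nonempty, $\mathcal V(P)$ is the vertex set of $P$, and $P^\eta$ is the face of $P$ on which $\langle\cdot,\eta\rangle$ is largest. Products of matrices are tropical, and all other arithmetic is the usual one.

\section{Background}\label{sec:background}
This section states the facts we need about polytopes, matrix powers and the plactic monoid.

For a finite set or a polytope $X\subset\R^N$, put $h_X(\xi)=\max_{x\in X}\langle x,\xi\rangle$, with $h_\emptyset=-\infty$. For finite $X$ this is a tropical polynomial with trivial coefficients and real exponents, and its Newton polytope is $\conv(X)$. The next lemma is standard convex geometry \cite{Schneider}. Its first assertion is the principle used in \cite{JT}.

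\begin{lemma}\label{lem:newton}
The map $P\mapsto h_P$ is a bijection from polytopes in $\R^N$ to convex, positively homogeneous, piecewise linear functions $\R^N\to\R$. It satisfies
\[
h_{P+Q}=h_P+h_Q,\qquad h_{\conv(P\cup Q)}=\max(h_P,h_Q).
\]
Moreover $(P+Q)^\eta=P^\eta+Q^\eta$, and for fixed $\xi,\eta$ we have $h_P(t\eta+\xi)=th_P(\eta)+h_{P^\eta}(\xi)$ for all large $t$.
\end{lemma}

The entries of the powers of a tropical matrix are eventually affine along residue classes. We use this in the following form.

\begin{theorem}[\cite{DS}]\label{thm:powers}
For each $A\in\mat{d}$ there is an integer $\gamma\geq1$ such that every entry of $A^{\gamma t}$, as a function of the integer $t\geq1$, is either identically $-\infty$ or affine.
\end{theorem}

Let $G_j(w)$ be the largest number of positions of $w$ that can be covered by $j$ weakly increasing scattered subwords, with $G_0=0$. By Greene's theorem, $G_j(w|_m)$ counts the entries at most $m$ in the first $j$ rows of the tableau of $w$. This gives the first part of the next statement.

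\begin{theorem}[{\cite{Knuth,Greene}, \cite[\S5.2]{Fulton}}]\label{thm:greene}
Let $u,v$ be words.
\begin{itemize}
\item[(i)] We have $u\equiv v$ if and only if $G_j(u|_m)=G_j(v|_m)$ for all $1\leq j\leq m\leq n$.
\item[(ii)] If $c(u)=c(v)$, and every suffix of $u$ and of $v$ has weakly decreasing content, then $u\equiv v$.
\end{itemize}
\end{theorem}

\begin{definition}\label{def:poset}
A \emph{weighted poset} is a finite poset $\Pi$ with a vector $\chi_r\in\R^n$ for each $r\in\Pi$. For a nonempty word $w=a_{i_1}\cdots a_{i_\ell}$, let $\rho_\Pi(w)$ be the matrix indexed by $\Pi$ with entries
\[
\rho_\Pi(w)_{pq}=\max_{p\leq r_1\leq\dots\leq r_\ell\leq q}\ \sum_{t=1}^{\ell}\langle\chi_{r_t},\e_{i_t}\rangle .
\]
The empty word is sent to the identity matrix.
\end{definition}

Splitting a chain in two shows that $\rho_\Pi(uv)=\rho_\Pi(u)\rho_\Pi(v)$. The matrices are upper triangular with respect to any linear extension of $\Pi$.

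Let $B_j$ be the set of $j$-element subsets of $[n]$, with weights $\chi_S=\one_S$. Order it by declaring $S\leq T$ if $|S\cap[m]|\geq|T\cap[m]|$ for all $m$. Its least element is $[j]$ and its greatest is $\{n-j+1,\dots,n\}$. On nonempty words, the maps $\rho_{B_j}$ are the diagonal blocks of the representation of Johnson and Kambites.

\begin{theorem}[{\cite[Section 2]{JK}}]\label{thm:JK}
For $0\leq j\leq n$, the map $\rho_{B_j}$ induces a representation of $\pl_n$. If $w$ is nonempty and $1\leq j\leq m\leq n$, then the entry of $\rho_{B_j}(w)$ in row $[j]$ and column $\{m-j+1,\dots,m\}$ is $G_j(w|_m)$.
\end{theorem}

A \emph{$j$-chain} for $w=a_{i_1}\cdots a_{i_\ell}$ is a sequence $S_1\leq\dots\leq S_\ell$ in $B_j$. Its \emph{score} is the number of positions $t$ with $i_t\in S_t$. By Theorem \ref{thm:JK}, $G_j(w)$ is the highest score of a $j$-chain. If $w$ uses only $a_1,\dots,a_m$ and $j\leq m$, then this score is attained with subsets of $[m]$.

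\begin{lemma}\label{lem:basic}
Let $z=a_n\cdots a_2a_1$.
\begin{itemize}
\item[(i)] The element $z$ is central in $\pl_n$.
\item[(ii)] For $N\geq1$, the substitution $a_i\mapsto a_i^Nz^N$ induces an injective endomorphism $\psi_N$ of $\pl_n$.
\item[(iii)] If $c(u)=c(u')$, then $uv\equiv u'v$ for some nonempty word $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $j\leq m$. Inserting $z$ anywhere in $w$ increases $G_j(w|_m)$ by at most $j$, since a weakly increasing subword meets $z$ at most once. It increases it by at least $j$, since a chain of subsets of $[m]$ can be kept constant along $z|_m$. Now apply Theorem \ref{thm:greene}(i).

(ii) Replacing each letter by its $N$th power multiplies the highest score by $N$. For one inequality, repeat each set of a chain $N$ times. For the other, keep one set from each block of $N$ positions, choosing one that scores if possible. Together with the proof of (i), this gives
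\[
G_j(\psi_N(w)|_m)=N\,G_j(w|_m)+Nj|w|\qquad(j\leq m).
\]
The length of $\psi_N(w)$ determines $|w|$, so Theorem \ref{thm:greene}(i) shows that $\psi_N$ is well defined and injective.

(iii) Take $v=a_n^La_{n-1}^{2L}\cdots a_1^{nL}$ with $L>|u|$, and apply Theorem \ref{thm:greene}(ii).
\end{proof}

\section{An exchange relation in the plactic monoid}\label{sec:exchange}
Throughout this section $k$ is fixed, with $1\leq k\leq n-1$.

\subsection{Isolating one Greene invariant}
Put $\alpha=a_k\cdots a_1$ and $\beta=a_{n-1}\cdots a_{n-k+1}$. These strictly decreasing words have lengths $k$ and $k-1$, so $\beta$ is empty when $k=1$. For $M\geq1$ and a word $x$, define
\[
W_M(x)=a_n^M\,\alpha^{2M}\;x\;a_n^M\,\beta^{2M}.
\]
Once $x|_{n-1}$ and $|x|$ are fixed, this context hides everything about $x$ except $G_k(x)$.

\begin{lemma}\label{lem:mask}
Suppose that $|x|=|x'|\leq M$ and $x|_{n-1}\equiv x'|_{n-1}$. Then $W_M(x)\equiv W_M(x')$ if and only if $G_k(x)=G_k(x')$.
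\end{lemma}

\begin{proof}
Write $W=W_M(x)$ and $g_j=G_j(W|_{n-1})$. Replacing $x$ by $x'$ changes neither the content of $W$ nor the class of $W|_{n-1}$. By Theorem \ref{thm:greene}(i), it therefore suffices to prove that for $1\leq j\leq n-1$,
\begin{equation}\label{eq:mask}
G_j(W)=\begin{cases}
g_j&\text{if } j<k,\\
(4k-1)M+G_k(x)&\text{if } j=k,\\
g_{j-1}+|W|_n&\text{if } j>k.
\end{cases}
\end{equation}
In the first and third cases the right hand side is clearly at most $G_j(W)$. In the second case it is the score of the chain that equals $[k]$ before $x$, is optimal along $x$, and equals $\{n-k+1,\dots,n\}$ after $x$.

For the reverse inequalities, note first that for $0\leq j\leq n-1$,
\begin{equation}\label{eq:g}
0\leq g_j-2M\bigl(\min(j,k)+\min(j,k-1)\bigr)\leq|x|-|x|_n .
\end{equation}
The left inequality comes from using $[j]$ along $\alpha^{2M}$ and the $j$ largest elements of $[n-1]$ along $\beta^{2M}$. The right one holds because $\alpha$ and $\beta$ are strictly decreasing.

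Now take any $j$-chain for $W$. Once one of its sets contains $n$, all later ones do. There are three possibilities.
\begin{itemize}
\item[(A)] The set at the end of the first displayed factor $a_n^M$ contains $n$. Then the score is at most $g_{j-1}+|W|_n$.
\item[(B)] The set at the end of the second displayed factor $a_n^M$ does not contain $n$. Then no $a_n$ scores, so the score is at most $g_j$.
\item[(C)] Neither holds. Then the first factor $a_n^M$ contributes nothing, and the sets along $\beta^{2M}$ have only $j-1$ elements below $n$. The score is at most
\[
2M\min(j,k)+G_j(x)+M+2M\min(j-1,k-1)=(4\min(j,k)-1)M+G_j(x).
\]
\end{itemize}
We compare these using \eqref{eq:g} and $|x|\leq M$. If $j<k$, the bounds in (A) and (C) are at most $4jM$, and $g_j\geq4jM$. If $j=k$, the bounds in (A) and (B) are at most $(4k-1)M$. If $j>k$, the bounds in (B) and (C) are at most $4kM$, and $g_{j-1}+|W|_n\geq4kM$. This proves \eqref{eq:mask}.
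\end{proof}

\subsection{The relation}
Put $y=a_{n-1}\cdots a_1$. For integers $0\leq s\leq L$, let
\[
Y_{L,s}=y^s\,a_n^L\,y^{L-s},
\]
a word of length $nL$.

\begin{proposition}\label{prop:exchange}
Let $L\geq1$ and $M=(n+1)L$.
\begin{itemize}
\item[(i)] The words $W_M(Y_{L,s})$, for $0\leq s\leq L$, represent distinct elements of $\pl_n$.
\item[(ii)] Let $u$ be a word in $a_1,\dots,a_{n-1}$ with $|u|\leq L$, and put $\mu=G_k(u)-G_{k-1}(u)$. For $0\leq s\leq L-\mu$,
\[
W_M(u\,Y_{L,s})\equiv W_M(Y_{L,s+\mu}\,u).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We claim that for $u$ and $\mu$ as in (ii),
\begin{align}
G_k(u\,Y_{L,s})&=kL+s+G_k(u)&&(0\leq s\leq L),\label{eq:left}\\
G_k(Y_{L,s}\,u)&=kL+s+G_{k-1}(u)&&(\mu\leq s\leq L).\label{eq:right}
\end{align}
For either word, a chain that scores no $a_n$ has score at most $kL+G_k(u)$, which does not exceed the stated value. A chain that does score an $a_n$ gains at most
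\[
ks+L+(k-1)(L-s)=kL+s
\]
from $Y_{L,s}$. From $u$ it gains at most $G_k(u)$ in the first word, and at most $G_{k-1}(u)$ in the second.

To attain \eqref{eq:left}, follow an optimal chain of subsets of $[n-1]$ along $u$, keep it constant along $y^s$, and then use $\{n-k+1,\dots,n\}$. To attain \eqref{eq:right}, use $[k]$ along $y^s$, then $[k-1]\cup\{n\}$ along $a_n^Ly^{L-s}$, and then an optimal $(k-1)$-chain of subsets of $[n-1]$ for $u$, with $n$ adjoined to each set.

Part (i) follows from \eqref{eq:left} with $u$ empty, and Lemma \ref{lem:mask}. For (ii), the words $uY_{L,s}$ and $Y_{L,s+\mu}u$ have the same length, at most $M$, and the same value of $G_k$. Deleting $a_n$ gives $uy^L$ and $y^Lu$, which are equivalent by Lemma \ref{lem:basic}(i) in rank $n-1$. So Lemma \ref{lem:mask} applies again.
\end{proof}

For a vector $\xi\in\Z^{n-1}$ with positive coordinates, let $u_\xi=v_1v_2\cdots v_{\xi_{(1)}}$, where $v_m$ lists in decreasing order the letters $a_i$ with $\xi_i\geq m$. This word has content $(\xi,0)$.

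\begin{lemma}\label{lem:median}
For $t\geq1$ we have $G_k(u_\xi^t)-G_{k-1}(u_\xi^t)=t\,\xi_{(k)}$.
\end{lemma}

\begin{proof}
Each $v_m$ is strictly decreasing, so for $j\leq n-1$,
\[
G_j(u_\xi^t)\leq t\sum_m\min(j,|v_m|)=t(\xi_{(1)}+\dots+\xi_{(j)}).
\]
Taking all occurrences of the $j$ most frequent letters gives equality.
\end{proof}

\section{Weights and Newton polytopes of a representation}\label{sec:weights}

\subsection{Weights}
A triangular representation has diagonal entries that are additive on words. An arbitrary representation has no such entries, and our first task is to find a substitute.

Fix $d$, and fix $N\geq1$ such that the $N$th power of every binary relation on $[d]$ is idempotent. Given $\rho\colon\pl_n\to\mat{d}$, put $\sigma=\rho\circ\psi_N$. By Lemma \ref{lem:basic}(ii), if a family of representations $\rho$ separates the elements of $\pl_n$, then so does the corresponding family of representations $\sigma$. The \emph{support} of a matrix is the set of positions of its finite entries, viewed as a relation on $[d]$.

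\begin{proposition}\label{prop:weights}
The matrices $\sigma(w)$, for nonempty $w$, have a common support $E$, which is an idempotent relation. There are vectors $\chi_r\in\R^n$, one for each $r$ with $(r,r)\in E$, such that the following holds. Put
\[
X_{pq}=\{\chi_r:(p,r),(r,r),(r,q)\in E\}.
\]
Then $X_{pq}\neq\emptyset$ if and only if $(p,q)\in E$. For such a pair and any fixed nonempty word $u$,
\begin{equation}\label{eq:growth}
\sigma(u^t)_{pq}=t\,h_{X_{pq}}(c(u))+O(1)\qquad(t\geq1).
\end{equation}
\end{proposition}

\begin{proof}
Let $b(w)$ be the support of $\rho(w)$. Then $b$ is a morphism onto a finite semigroup $\mathcal S$. By Lemma \ref{lem:basic}(i), $E=b(z)^N$ is a central idempotent of $\mathcal S$, so $E\mathcal S$ is a finite monoid with identity $E$. In this monoid $Eb(z)$ is a unit, and hence so is each of its factors $Eb(a_i)$. The unit $(Eb(a_i))^N$ is idempotent, so it equals $E$. Thus each $\sigma(a_i)$ has support $E$, and therefore so does $\sigma(w)$ for every nonempty $w$. In particular $E$ is transitive.

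We regard $E$ as a directed graph, so that $\sigma(w)_{pq}$ is the largest weight of a walk from $p$ to $q$ labelled by $w$. Suppose $(r,r)\in E$, and let $C$ be the strongly connected component of $r$. Then $C\times C\subseteq E$, and a walk between two nodes of $C$ stays in $C$. Let $K$ bound the absolute values of the finite entries of the matrices $\sigma(a_i)$, and put $f(w)=\sigma(w)_{rr}$ for nonempty $w$. Changing the first and last nodes of a walk shows that
\begin{equation}\label{eq:block}
|\sigma(w)_{r'r''}-f(w)|\leq4K\qquad(r',r''\in C).
\end{equation}
It follows that $|f(uv)-f(u)-f(v)|\leq8K$. By Fekete's lemma, the limit $\bar f(w)=\lim_{t\to\infty}f(w^t)/t$ exists, and $|\bar f(w)-f(w)|\leq8K$.

If $c(u)=c(u')$, choose $v$ as in Lemma \ref{lem:basic}(iii). Then $f(uv)=f(u'v)$, so $|f(u)-f(u')|\leq16K$. Applying this to the words $(w_1w_2)^t$ and $w_1^tw_2^t$ gives $\bar f(w_1w_2)=\bar f(w_1)+\bar f(w_2)$. Hence $\bar f(w)=\langle\chi_r,c(w)\rangle$ for some $\chi_r\in\R^n$. By \eqref{eq:block}, every entry of $\sigma(w)$ indexed by $C\times C$ is within $12K$ of $\langle\chi_r,c(w)\rangle$.

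If $X_{pq}\neq\emptyset$, then $(p,q)\in E$ by transitivity. If $(p,q)\in E$, there are arbitrarily long walks from $p$ to $q$, and a repeated node on one of them shows that $X_{pq}\neq\emptyset$.

The lower bound in \eqref{eq:growth} follows from
\[
\sigma(u^t)_{pq}\geq\sigma(u)_{pr}+\sigma(u^{t-2})_{rr}+\sigma(u)_{rq}\qquad(t\geq3).
\]
For the upper bound, take a walk of length $t$ from $p$ to $q$, weighted by the matrix $\sigma(u)$. Fewer than $d$ of its steps change component. The remaining steps form at most $d$ stretches, each inside one component. A stretch of length $t'\geq1$ in the component of $r$ has weight at most $t'\langle\chi_r,c(u)\rangle+12K$, and $\chi_r\in X_{pq}$. Summing gives the result.
\end{proof}

We call the vectors $\chi_r$ the \emph{weights} of $\rho$; there are at most $d$ of them. For $\eta\in\R^n$, define $D(\eta)\in\mat{d}$ by
\[
D(\eta)_{pq}=h_{X_{pq}}(\eta).
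\]
Its entries are tropical polynomials in $\eta$ with trivial coefficients. By \eqref{eq:growth}, for fixed nonempty words $u_1,\dots,u_m$ we have
\begin{equation}\label{eq:product}
\sigma(u_1^{t_1}\cdots u_m^{t_m})=D(t_1c(u_1))\cdots D(t_mc(u_m))+O(1)
\end{equation}
in each position of $E$, uniformly in $t_1,\dots,t_m\geq1$. We also have
\begin{equation}\label{eq:unit}
D(0)D(\eta)=D(\eta)=D(\eta)D(0).
\end{equation}
Indeed, $X_{pq}$ is the union of the sets $X_{p'q}$ with $(p,p')\in E$, and also the union of the sets $X_{pq'}$ with $(q',q)\in E$.

\subsection{The exchange relation in the limit}
Fix $k$ and retain the notation of Section \ref{sec:exchange}. For $0<s<1$, put
\begin{align*}
\mathsf A&=D\bigl((n+1)\e_n\bigr)\,D\bigl(2(n+1)c(\alpha)\bigr),\\
\mathsf B&=D\bigl((n+1)\e_n\bigr)\,D\bigl(2(n+1)c(\beta)\bigr),\\
\mathsf Y(s)&=D\bigl(s\,c(y)\bigr)\,D(\e_n)\,D\bigl((1-s)c(y)\bigr).
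\end{align*}
If $\beta$ is empty, the last factor of $\mathsf B$ can be omitted, by \eqref{eq:unit}. For $\xi\in\R^{n-1}$, write $D(\xi)$ for $D((\xi,0))$, and define
\begin{gather*}
H(s)=\mathsf A\,\mathsf Y(s)\,\mathsf B,\\
H^-(\xi,s)=\mathsf A\,D(\xi)\,\mathsf Y(s)\,\mathsf B,\qquad
H^+(\xi,s)=\mathsf A\,\mathsf Y(s)\,D(\xi)\,\mathsf B.
\end{gather*}
All of these matrices have support $E$, and $H^\pm(0,s)=H(s)$ by \eqref{eq:unit}.

\begin{lemma}\label{lem:limit}
Suppose that $\xi\in\R^{n-1}$ has positive coordinates with sum less than $1$, and that $0<s<1-\xi_{(k)}$. Then $H^-(\xi,s)=H^+(\xi,s+\xi_{(k)})$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\xi$ and $s$ are rational, with common denominator $m$. For $t\geq1$, put $L=mt$, $M=(n+1)L$ and $u=u_{m\xi}^{\,t}$. Then $|u|\leq L$, so Proposition \ref{prop:exchange}(ii) and Lemma \ref{lem:median} give
\[
W_M(u\,Y_{L,Ls})\equiv W_M(Y_{L,L(s+\xi_{(k)})}\,u).
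\]
Each side is a product of powers of fixed words, with exponents proportional to $t$. Apply $\sigma$, divide all entries by $L$, and let $t\to\infty$, using \eqref{eq:product}.
\end{proof}

The next lemma is the only place where we use faithfulness.

\begin{lemma}\label{lem:slope}
If finitely many representations of dimension $d$ together separate the elements of $\pl_n$, then for one of them the function $H$ is not constant on $(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $H$ is constant for each of them. Choose $\gamma$ as in Theorem \ref{thm:powers}, valid for all the matrices $\sigma(y)$ at once. For a large integer $m$, put $L=\gamma m$ and $M=(n+1)L$, and consider
\[
w_t=W_M(Y_{L,\gamma t})\qquad(1\leq t\leq m-1).
\]
Fix one of the representations and a position $(p,q)\in E$, and put $\varphi(t)=\sigma(w_t)_{pq}$. By \eqref{eq:product}, $\varphi(t)=L\,H(t/m)_{pq}+O(1)$. So any two values of $\varphi$ differ by at most a constant independent of $m$.

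We can write
\[
\sigma(w_t)=A_1\,\sigma(y)^{\gamma t}\,A_2\,\sigma(y)^{\gamma(m-t)}\,A_3,
\]
where the $A_i$ do not depend on $t$. Hence $\varphi$ is a maximum of finitely many affine functions of $t$, whose slopes belong to a finite set independent of $m$. Choose $\varepsilon>0$ smaller than the absolute value of every nonzero slope in this set, and put $t_0=\lfloor m/2\rfloor$.

If $\varphi(t_0+1)>\varphi(t_0)$, then by convexity $\varphi$ has slope at least $\varepsilon$ throughout $[t_0+1,m-1]$. If $\varphi(t_0+1)<\varphi(t_0)$, then it has slope at most $-\varepsilon$ throughout $[1,t_0]$. Both are impossible for large $m$. There are only finitely many representations and positions, so for large $m$ we have $\sigma(w_{t_0})=\sigma(w_{t_0+1})$ in all the representations. This contradicts Proposition \ref{prop:exchange}(i).
\end{proof}

\subsection{Hypersimplex summands}
We need to know how $\xi_{(k)}$ can be written as a difference of two tropical polynomials. Decompositions of piecewise linear functions into convex parts, including those of order statistics, are studied by Brandenburg, Grillo and Hertrich \cite{BGH}. We give a direct proof of the statement that we use.

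\begin{lemma}\label{lem:difference}
Let $F,F'\subset\R^{n-1}$ be polytopes and let $\lambda>0$. If $h_F(\xi)-h_{F'}(\xi)=\lambda\xi_{(k)}$ for all $\xi$, then there is a polytope $Q$ such that
\[
F=Q+\lambda\Delta_{k,n-1},\qquad F'=Q+\lambda\Delta_{k-1,n-1}.
\]
\end{lemma}

\begin{proof}
Put $h_j(\xi)=h_{\Delta_{j,n-1}}(\xi)=\xi_{(1)}+\dots+\xi_{(j)}$. The hypothesis allows us to define
\[
g=h_F-\lambda h_k=h_{F'}-\lambda h_{k-1}.
\]
The function $h_j$ is linear near $\xi$ if $j\in\{0,n-1\}$ or $\xi_{(j)}>\xi_{(j+1)}$. So if no three coordinates of $\xi$ are equal, one of $h_{k-1}$ and $h_k$ is linear near $\xi$, and $g$ is convex near $\xi$. The excluded points form a finite union of subspaces of codimension two. Thus $g$ is convex on every segment that avoids these subspaces. Every segment is a limit of such segments, so $g$ is convex. By Lemma \ref{lem:newton}, $g=h_Q$ for a polytope $Q$, and the two equalities follow.
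\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:summand}}]
Let $\bar X(\rho)\subset\R^{n-1}$ be obtained by deleting the last coordinate from each weight of $\rho$. Define the injective linear map $\iota\colon\R^{n-1}\to\R^n$ by $\iota(x)=(x,-\sum_ix_i)$, and put $Z(\rho)=\iota(\bar X(\rho))$. This set has at most $d$ points and does not depend on $k$.

Now fix $k$ and a finite separating family. By Lemma \ref{lem:slope}, we can choose a member $\rho$ and a position $(p,q)\in E$ such that $H(s)_{pq}$ is not constant. This function is piecewise linear, so it is affine with some slope $\lambda\neq0$ near some $s_0\in(0,1)$.

Expanding the matrix product expresses $H^-(\xi,s)_{pq}$ as a maximum of finitely many functions
\[
\langle x,\xi\rangle+\lambda's+\kappa,\qquad\text{with }x\in\bar X(\rho).
\]
Near $(0,s_0)$ we may discard those that do not attain the maximum at $(0,s_0)$. For each remaining one, the line $\lambda's+\kappa$ supports the graph of $H(s)_{pq}$ at $s_0$, and so $\lambda'=\lambda$. The same argument applies to $H^+$. Hence near $(0,s_0)$,
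\[
H^\pm(\xi,s)_{pq}=H(s_0)_{pq}+\lambda(s-s_0)+h_{P_\pm}(\xi),
\]
where the Newton polytopes $P_\pm$ have their vertices in $\bar X(\rho)$. Lemma \ref{lem:limit} at $s=s_0$ now gives
\begin{equation}\label{eq:orthant}
h_{P_-}(\xi)-h_{P_+}(\xi)=\lambda\xi_{(k)}
\end{equation}
for all small $\xi$ with positive coordinates. By homogeneity, it holds for all $\xi$ with positive coordinates.

Let $F_\pm$ be the face of $P_\pm$ in direction $\one$. For arbitrary $\xi\in\R^{n-1}$, apply \eqref{eq:orthant} to $t\one+\xi$ and to $t\one$, with $t$ large, and subtract. By Lemma \ref{lem:newton}, this gives $h_{F_-}(\xi)-h_{F_+}(\xi)=\lambda\xi_{(k)}$. We apply Lemma \ref{lem:difference}, interchanging $F_-$ and $F_+$ if $\lambda<0$, and obtain a polytope $Q$ with
\[
\conv(F_-\cup F_+)=Q+|\lambda|\conv(\Delta_{k-1,n-1}\cup\Delta_{k,n-1}).
\]
The vertices of the left hand side lie in $\bar X(\rho)$. Finally, $\iota$ maps the convex hull on the right onto $\Delta_{k,n}-k\e_n$. So $\iota(\conv(F_-\cup F_+))$ has type $k$, and its vertices lie in $Z(\rho)$.
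\end{proof}

\section{Counting vertices}\label{sec:count}
Polytopes of different types can have many vertices in common. This section bounds the overlap, and deduces Theorem \ref{thm:main}(i) and Theorem \ref{thm:blocks}.

\begin{example}\label{ex:cube}
Put $m=n-1$, and let $\iota$ be the map from the preceding proof. The polytopes $\Delta_{k,n}-k\e_n$, for $1\leq k\leq m$, are the images under $\iota$ of the slabs $k-1\leq\sum_ix_i\leq k$ of the cube $[0,1]^m$. Counted separately they have $2^n-2$ vertices, but together they have only $2^{n-1}$.
\end{example}

We show that this example is extremal. For integers $a,b$, let $\mathcal Y(a,b)$ be the set of Young diagrams with at most $a$ rows and at most $b$ columns, and let $C(a,b)$ be its size. Thus $C(a,b)=\binom{a+b}{a}$ if $a,b\geq0$, and $C(a,b)=0$ otherwise. The function $C$ is weakly increasing in each argument, and
\begin{equation}\label{eq:pascal}
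C(a,b)\geq C(a-1,b)+C(a,b-1),
\end{equation}
with equality unless $a=b=0$. For $K\subseteq\{0,\dots,N\}$, put
\[
\Phi_N(K)=\Bigl|\,\bigcup_{k\in K}\mathcal Y(k,N-k)\Bigr|.
\]
Write $K=\{k_1<\dots<k_m\}$ and $b_i=N-k_i$. The set $\mathcal Y(k_i,b_i)$ meets the union of the earlier ones in $\mathcal Y(k_{i-1},b_i)$, so
\begin{equation}\label{eq:phi}
\Phi_N(K)=\sum_{i=1}^mC(k_i,b_i)-\sum_{i=2}^mC(k_{i-1},b_i).
\end{equation}

\begin{lemma}\label{lem:levels}
Let $N\geq1$, let $K$ be as above, and let $\lo_i<\hi_i$ be real numbers for $1\leq i\leq m$. For $t\in\R$, put
\[
K_t=\bigl(\{k_i:\lo_i=t\}\cup\{k_i-1:\hi_i=t\}\bigr)\cap\{0,\dots,N-1\}.
\]
Then $\sum_t\Phi_{N-1}(K_t)\geq\Phi_N(K)$.
\end{lemma}

\begin{proof}
Give the index $i$ a \emph{low set} $\mathcal Y(k_i,b_i-1)$ at level $\lo_i$, and a \emph{high set} $\mathcal Y(k_i-1,b_i)$ at level $\hi_i$. Their sizes add up to $C(k_i,b_i)$, and $\Phi_{N-1}(K_t)$ is the size of the union of the sets at level $t$. Define the \emph{loss} of one of these sets to be the number of its elements that belong to a set of smaller index at the same level. By \eqref{eq:phi}, we must show that the total loss is at most $\sum_{i\geq2}C(k_{i-1},b_i)$.

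Let $i\geq2$, and abbreviate $a=k_{i-1}$ and $b=b_i$. The diagrams in the low set of $i-1$ have at most $a$ rows. Those in every other set of index less than $i$ have at most $a-1$ rows. We distinguish three cases.
\begin{itemize}
\item[(I)] Suppose $\lo_{i-1}<\lo_i$. Neither set of index $i$ lies at level $\lo_{i-1}$. By \eqref{eq:pascal}, their combined loss is at most
\[
C(a-1,b)+C(a-1,b-1)\leq C(a,b)-C(a,b-2).
\]
\item[(II)] Suppose $\lo_{i-1}\geq\lo_i$ and $\lo_{i-1}\neq\hi_i$. The combined loss is at most $C(a-1,b)+C(a,b-1)\leq C(a,b)$.
\item[(III)] Suppose $\lo_{i-1}=\hi_i$. The high set of $i$ has loss at most $C(a,b)$. Write $e_i$ for the loss of its low set.
\end{itemize}
It remains to pay for the numbers $e_i$ out of the savings in case (I).

Suppose that $i$ is in case (III) and $e_i>0$. Some set of smaller index lies at level $\lo_i$, so there is a largest $g=g(i)<i$ with $\lo_g\leq\lo_i$. Since $\lo_{i-1}=\hi_i>\lo_i$, we have $g\leq i-2$. Then $\lo_{g+1}>\lo_i\geq\lo_g$, so $g+1$ is in case (I). All sets of index $g+1,\dots,i-1$ lie above level $\lo_i$. Therefore
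\[
e_i\leq C(k_g,b_i-1),\qquad\text{and}\qquad e_i\leq C(k_g-1,b_i-1)\ \text{ if }\lo_i\neq\lo_g.
\]
Now fix $g$, and let $i_1<\dots<i_r$ be the indices with $g(i)=g$. The maximality of $g$ gives $\lo_{i_1}>\dots>\lo_{i_r}\geq\lo_g$. Also $i_s\geq g+1+s$, so $b_{i_s}\leq b_{g+1}-s$. Repeated use of \eqref{eq:pascal} yields
\[
\sum_{s=1}^re_{i_s}\leq\sum_{s=1}^{r-1}C(k_g-1,b_{g+1}-1-s)+C(k_g,b_{g+1}-1-r)\leq C(k_g,b_{g+1}-2).
\]
The right hand side is the amount saved at the index $g+1$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $K\subseteq\{0,\dots,N\}$, and for each $k\in K$ let $P_k\subset\R^N$ be a polytope of type $k$. Then
\[
\Bigl|\,\bigcup_{k\in K}\mathcal V(P_k)\Bigr|\geq\Phi_N(K).
\]
\end{theorem}

\begin{proof}
We use induction on $N$. The case $N=0$ is trivial, so let $N\geq1$. We identify each hyperplane $x_N=t$ with $\R^{N-1}$.

If $0<k_i<N$, let $\lo_i$ and $\hi_i$ be the least and greatest values of $x_N$ on $P_{k_i}$. They are distinct, because $x_N$ is not constant on $\Delta_{k_i,N}$. By Lemma \ref{lem:newton}, the face of $P_{k_i}$ at level $\lo_i$ has type $k_i$ in $\R^{N-1}$, and the face at level $\hi_i$ has type $k_i-1$. If $k_i=0$, we use only the lowest face, which has type $0$, and put $\hi_i=\lo_i+1$. If $k_i=N$, we use only the highest face, which has type $N-1$, and put $\lo_i=\hi_i-1$.

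The hyperplane $x_N=t$ now contains a face of each type in $K_t$. By induction it contains at least $\Phi_{N-1}(K_t)$ points of $\bigcup_k\mathcal V(P_k)$. Sum over $t$ and apply Lemma \ref{lem:levels}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(i)}]
Let $\rho$ be faithful, of dimension $d$. By Theorem \ref{thm:summand}, the set $Z(\rho)$ contains the vertices of a polytope of type $k$ for each $k\in[n-1]$. Theorem \ref{thm:count} and \eqref{eq:phi} give
\[
d\geq\Phi_n([n-1])=\sum_{k=1}^{n-1}\binom nk-\sum_{k=1}^{n-2}\binom{n-1}{k}=(2^n-2)-(2^{n-1}-2)=2^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:blocks}}]
Put $k=\lfloor n/2\rfloor$. An embedding in a finite direct power of $\mat{d}$ is a finite separating family of representations of dimension $d$. Theorems \ref{thm:summand} and \ref{thm:count} then give $d\geq\Phi_n(\{k\})=\binom nk$. The converse is contained in \cite{JK}. By Theorems \ref{thm:greene} and \ref{thm:JK}, the representations $\rho_{B_1},\dots,\rho_{B_n}$ separate the elements of $\pl_n$. Each has dimension at most $\binom nk$, and can be padded with an identity block.
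\end{proof}

\section{A faithful representation of dimension $2^{n-1}+3$}\label{sec:construction}
Example \ref{ex:cube} suggests translating the weighted posets $B_k$ so that they overlap. The difficulty is that the union contains new intervals, whose matrix entries need not respect the Knuth relations. We repair such an interval by inserting an element of dominant weight, which makes its entry equal to the length of the word. If the translations alternate between the first and last coordinates, three extra elements are enough.

\subsection{Overlapping the blocks}
Let
\[
X=\Bigl\{x\in\Z^n:\ \sum_ix_i=0,\quad x_2,\dots,x_{n-1}\in\{0,1\},\quad -2\leq x_n-x_1\leq1\Bigr\}.
\]
For $x\in X$, put
\[
\hgt(x)=x_n-x_1+2\in\{0,1,2,3\},\qquad r(x)=x_2+\dots+x_{n-1}=-x_1-x_n.
\]
These two numbers have the same parity. Each choice of $x_2,\dots,x_{n-1}$ allows two values of $\hgt(x)$, and each of these determines $x$. Hence $|X|=2^{n-1}$. Since $2x_1=2-\hgt(x)-r(x)$ and $2x_n=\hgt(x)-2-r(x)$, every coordinate of $x$ is at most $1$. Call $x$ \emph{low} if $\hgt(x)\leq1$, and \emph{high} otherwise.

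Order $X$ by declaring $x\leq x'$ if $x_1+\dots+x_m\geq x'_1+\dots+x'_m$ for all $m$. For such a pair, the integers $i=x_1-x'_1$ and $j=x'_n-x_n$ are non-negative, and
\begin{equation}\label{eq:ij}
\hgt(x')-\hgt(x)=i+j,\qquad r(x')-r(x)=i-j.
\end{equation}
Call the pair \emph{short} if $i,j\leq1$. Equivalently, there are $\nu\in\Z\e_1+\Z\e_n$ and $S,T\subseteq[n]$ with $x=\one_S-\nu$ and $x'=\one_T-\nu$.

\begin{lemma}\label{lem:short}
Let $x\leq x'$ be a short pair, with $\nu,S,T$ as above, and put $k=|S|$. Then $U\mapsto\one_U-\nu$ is an order isomorphism from the interval $[S,T]$ of $B_k$ onto the interval $[x,x']$ of $X$.
\end{lemma}

\begin{proof}
Both orders are defined by the same inequalities between partial sums, and these are unaffected by translation. Let $v$ be an integer vector with coordinate sum zero, whose partial sums lie between those of $x'$ and those of $x$. Then $x'_1\leq v_1\leq x_1$ and $x_n\leq v_n\leq x'_n$. It follows that $-2\leq v_n-v_1\leq1$, and that the first and last coordinates of $v+\nu$ lie in $\{0,1\}$. So $v\in X$ if and only if $v+\nu\in\{0,1\}^n$, in which case $v+\nu$ has exactly $k$ ones.
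\end{proof}

\subsection{The three extra elements}
For $m\in\{0,2,4\}$, let $R_m=\{m,m+1,m+2\}+6\Z$, and put
\[
X_m^-=\{x\in X:x\text{ is low},\ r(x)\in R_m\},\qquad
X_m^+=\{x\in X:x\text{ is high},\ r(x)\notin R_m\}.
\]
We will use two properties of $R_m$. Both neighbours of an odd integer in $R_m$ lie in $R_m$, and both neighbours of an even integer outside $R_m$ lie outside $R_m$.

\begin{lemma}\label{lem:patch}
The following statements hold.
\begin{itemize}
\item[(i)] Each $X_m^-$ is a down-set of $X$, and each $X_m^+$ is an up-set.
\item[(ii)] A pair $x\leq x'$ lies in $X_m^-\times X_m^+$ for some $m$ if and only if it is not short.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x\leq x'$. If the heights are equal, then $r(x)=r(x')$ by \eqref{eq:ij}, and there is nothing to prove. Assume they differ. If $x'\in X_m^-$, then the heights are $0$ and $1$. So $r(x')$ is odd and $r(x)=r(x')\pm1\in R_m$. If $x\in X_m^+$, then the heights are $2$ and $3$. So $r(x)$ is even and $r(x')=r(x)\pm1\notin R_m$.

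(ii) Suppose that the pair is short, that $x\in X_m^-$, and that $x'$ is high. If $i=j=1$, then $r(x')=r(x)\in R_m$. Otherwise $i+j=1$, so $\hgt(x)=1$, $r(x)$ is odd, and $r(x')=r(x)\pm1\in R_m$. In both cases $x'\notin X_m^+$.

Now suppose that the pair is not short. Then $i+j\in\{2,3\}$ and $i\neq j$. So $x$ is low, $x'$ is high, and $1\leq|r(x')-r(x)|\leq3$. If $\hgt(x)=0$, then $r(x)$ is even. In this case take $m$ congruent modulo $6$ to $r(x)-2$ when $r(x')>r(x)$, and to $r(x)$ when $r(x')<r(x)$. If $\hgt(x)=1$, then $r(x)$ is odd and $r(x')=r(x)\pm2$, and we take $m$ congruent to $r(x)-1$. In every case $r(x)\in R_m$ and $r(x')\notin R_m$.
\end{proof}

Let $\Pi=X\cup\{\tau_0,\tau_2,\tau_4\}$, where the $\tau_m$ are new elements. To the order on $X$, add the relations
\[
x<\tau_m,\qquad\tau_m<x',\qquad x<x'\qquad\text{for all }x\in X_m^-,\ x'\in X_m^+.
\]
By Lemma \ref{lem:patch}(i), and because no high element lies below a low one, the result is a partial order on $\Pi$. Give $\Pi$ the weights $\chi_x=x$ for $x\in X$, and $\chi_{\tau_m}=\one$.

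\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(ii)}]
The morphism $\rho_\Pi$ of Definition \ref{def:poset} has dimension $2^{n-1}+3$. It is upper triangular, and its finite entries are integers.

We first show that it respects the plactic relations. Let $w$ be nonempty, and let $p\leq q$ in $\Pi$. No coordinate of a weight exceeds $1$. So if the interval $[p,q]$ contains some $\tau_m$, then $\rho_\Pi(w)_{pq}=|w|$. Otherwise no added relation holds between two elements of the interval, and it coincides, as a poset, with the interval $[p,q]$ of $X$. By Lemma \ref{lem:patch}(ii), this happens exactly for the short pairs. Write $p=\one_S-\nu$ and $q=\one_T-\nu$, with $|S|=k$. Lemma \ref{lem:short} gives
\begin{equation}\label{eq:twist}
\rho_\Pi(w)_{pq}=\rho_{B_k}(w)_{S,T}-\langle\nu,c(w)\rangle .
\end{equation}
By Theorem \ref{thm:JK}, every entry of $\rho_\Pi(w)$ therefore depends only on the class of $w$ in $\pl_n$.

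It remains to recover this class from the matrix. The diagonal entry at $\tau_0$ is $|w|$, so we may assume that $w$ is nonempty. For $1\leq k\leq n$, put
\[
\nu_k=\lfloor k/2\rfloor\,\e_1+\lceil k/2\rceil\,\e_n .
\]
Then $\one_S-\nu_k\in X$ for every $S\in B_k$. The diagonal entries at the points $\e_i-\nu_1$ are $|w|_i-|w|_n$, and together with $|w|$ they determine $c(w)$. Now \eqref{eq:twist} with $\nu=\nu_k$ determines $\rho_{B_k}(w)$ for every $k$. By Theorems \ref{thm:JK} and \ref{thm:greene}(i), these matrices determine the class of $w$.
\end{proof}

\begin{example}\label{ex:three}
For $n=3$, the poset $X$ is the chain
\[
(1,0,-1)<(0,1,-1)<(0,0,0)<(-1,1,0).
\]
Its first three elements form a translate of $B_1$, and its last three form a translate of $B_2$. The two end points form the only pair that is not short, and $\tau_4$ lies between them. So the proof works without $\tau_0$ and $\tau_2$. Listing $\tau_4$ fourth, and writing a dot for $-\infty$, we obtain a faithful representation of $\pl_3$ of dimension five. It sends $a_1,a_2,a_3$ respectively to
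\[
\begin{pmatrix}
1&1&1&1&1\\
\cdot&0&0&\cdot&0\\
\cdot&\cdot&0&\cdot&0\\
\cdot&\cdot&\cdot&1&1\\
\cdot&\cdot&\cdot&\cdot&-1
\end{pmatrix},\quad
\begin{pmatrix}
0&1&1&1&1\\
\cdot&1&1&\cdot&1\\
\cdot&\cdot&0&\cdot&1\\
\cdot&\cdot&\cdot&1&1\\
\cdot&\cdot&\cdot&\cdot&1
\end{pmatrix},\quad
\begin{pmatrix}
-1&-1&0&1&1\\
\cdot&-1&0&\cdot&0\\
\cdot&\cdot&0&\cdot&0\\
\cdot&\cdot&\cdot&1&1\\
\cdot&\cdot&\cdot&\cdot&0
\end{pmatrix}.
\]
\end{example}

\section{Summary}\label{sec:summary}
A tropical representation of $\pl_n$ of dimension $d$ has at most $d$ weights. The exchange relation of Section \ref{sec:exchange} becomes an equality involving Newton polytopes spanned by these weights, and faithfulness forces each hypersimplex to appear as a summand. Counting vertices shows that the least dimension of a faithful representation is at least $2^{n-1}$. Overlapping the blocks of Johnson and Kambites shows that it is at most $2^{n-1}+3$. For embeddings in finite direct powers, the exact threshold is $\binom{n}{\lfloor n/2\rfloor}$.

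We have not determined which of the four values $2^{n-1},\dots,2^{n-1}+3$ is the least dimension for a given large $n$. By Example \ref{ex:cube}, the conclusion of the Summand Theorem alone cannot improve the lower bound. Lemma \ref{lem:slope} also uses the finiteness of the family of representations, and we do not know whether Theorem \ref{thm:blocks} holds for infinite direct powers.

\end{document}
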